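\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bu}{\mathrm{Bu}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Salter's question on the images of the Burau representations of $B_3$ and $B_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
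\noindent The Burau image of the braid group $B_n$ lies in a unitary group $\Gamma_n$, and Salter asked whether the two groups agree modulo the center. Lee showed by a computer search that the index is infinite for $n=3$. We prove that the central quotient of $\Gamma_3$ is the free product of the image of $B_3$ with a free group of infinite rank. In particular, $\Gamma_3$ is not finitely generated. We then prove that, for every $n$, each matrix in $\Gamma_n$ becomes the Burau matrix of a braid after a large enough identity block is added. This solves Birman's problem of describing the Burau image in the case of the infinite braid group.

\medskip
\noindent\textbf{Keywords:} braid group, Burau representation, free product, Hurwitz action

\noindent\textbf{Mathematics Subject Classification 2020:} 20F36, 20E06, 11E39
\end{abstract}

\section{Introduction}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the \emph{braid group} $B_n$, and put $\Lambda:=\Z[t,t^{-1}]$. The unreduced \emph{Burau representation} is the homomorphism
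\[
\beta:B_n\to\GL(n,\Lambda),\qquad
\sigma_i\mapsto I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.
\]
We write $\Bu_n$ for its image.

In 1974, Birman \cite[Research Problem 14]{Bir} asked for a description of $\Bu_n$. In 1984, Squier \cite{Squ} found an invariant Hermitian form. In 2021, Salter \cite{Sal} collected the known constraints into a group $\Gamma_n\supset\Bu_n$ (Definition~\ref{def:gamma}), and proved that $\Bu_n$ is $(t-1)$-adically dense in $\Gamma_n$ for $n\ge5$. He asked whether $B_n$ maps onto the quotient $\overline\Gamma_n$ of $\Gamma_n$ by its center.

In 2024, Lee \cite[Theorem 1.1]{Lee3} proved that the image of $B_3$ has infinite index in $\overline\Gamma_3$. He showed that $\overline\Gamma_3\cong F\rtimes\mathrm{PSL}(2,\Z)$ with $F$ free, found by computer that $F$ has rank at least $9$, and conjectured that the rank is infinite \cite[Conjecture 5.7]{Lee3}. In \cite{Lee4} he carried these counterexamples over to $n=4$ by adding a trivial strand, assuming that $\beta$ is faithful on $B_4$. That faithfulness is the main result of a 2026 preprint of Bharathram, Birman and Brendle \cite{BBB}.

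Our first theorem determines the group $\overline\Gamma_3$ and the position of the Burau image in it.

\begin{theorem}\label{thm:A}
There is a free subgroup $F_\infty\subset\overline\Gamma_3$ of countably infinite rank such that
\[
\overline\Gamma_3=\overline{\Bu}_3*F_\infty ,
\]
where $\overline{\Bu}_3\cong\mathrm{PSL}(2,\Z)$ is the image of $B_3$.
\end{theorem}

Thus $\Gamma_3$ is not finitely generated, and even the normal closure of $\Bu_3$ has infinite index. Lee's conjecture follows, since $F\rtimes\mathrm{PSL}(2,\Z)$ would be finitely generated if $F$ were. The proof uses no computer calculation.

One might expect these counterexamples to survive for every larger $n$, as they do for $n=4$. Our second theorem shows that none of them does, and that the same is true of any counterexample on any number of strands.

\begin{theorem}\label{thm:B}
Let $n\ge2$ and $A\in\GL(n,\Lambda)$. Then $A\in\Gamma_n$ if and only if $A\oplus I_k\in\Bu_{n+k}$ for some $k\ge0$. Equivalently, the Burau image of $B_\infty=\bigcup_nB_n$ is exactly $\Gamma_\infty=\bigcup_n\Gamma_n$.
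\end{theorem}

This answers Birman's problem for $B_\infty$, with no passage to a closure or to a central quotient. The number $k$ depends on $A$, and we do not settle Salter's question for any fixed $n\ge5$.

For Theorem~\ref{thm:A}, we view $\overline\Gamma_3$ as the stabilizer of a lattice in a group with rational coefficients, and we attach an integer height to each lattice. The height can be brought down to its minimum because the hexagonal lattice is the densest lattice in the plane. Each lattice at which the height drops in two different ways produces a cycle in the quotient graph.

For Theorem~\ref{thm:B}, we make the braid orbits of vectors into a monoid and invert a central element. This idea comes from the Conway--Parker theorem for finite groups \cite{FV}. It shows that $\beta(B_\infty)$ contains the reflections in all primitive vectors of norm $1+t$. We then pass from reflections to arbitrary elements by deforming their Wall forms \cite{Wall}.

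In Section 2, we rewrite the definition of $\Gamma_n$. In Section 3, we prove Theorem~\ref{thm:A}. In Section 4, we determine the rows of Burau matrices, and in Section 5 we prove Theorem~\ref{thm:B}. The last two sections can be read independently of Section 3.

\section{Salter's Target Group}

A bar denotes the substitution $t\mapsto t^{-1}$. For a matrix $M$, we put $M^*:=\overline M^{\,T}$ and write $M(1)$ for its value at $t=1$. A matrix is \emph{integral} if its entries lie in $\Lambda$. Matrices act on row vectors from the right. Throughout,
\[
s:=1-t,\qquad \overline s=-t^{-1}s,\qquad y:=s\overline s=2-t-t^{-1}.
\]
Put $v:=(t,t^2,\dots,t^n)$ and $\one:=(1,\dots,1)^T$. Let $J_n$ have entries $1$ on the diagonal, $-t^{-1}$ above it, and $-t$ below it.

\begin{definition}[{\cite{Sal}, in the conventions of \cite{Lee3,Lee4}}]\label{def:gamma}
The \emph{target group} is
\[
\Gamma_n:=\{A\in\GL(n,\Lambda): vA=v,\ A\one=\one,\ \overline AJ_nA^T=J_n,\ A(1)\in S_n\}.
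\]
\end{definition}

Let $\Theta$ be the upper triangular matrix with entries $1$ on the diagonal and $s$ above it.

\begin{lemma}\label{lem:theta}
We have $\Gamma_n=\{A\in\GL(n,\Lambda):A\one=\one,\ A\Theta A^*=\Theta\}$.
\end{lemma}

\begin{proof}
Comparing entries gives
\begin{equation}\label{eq:vtheta}
(1+t)\overline\Theta=J_n+t\one\one^T,\qquad v\Theta=t\one^T .
\end{equation}
Assume $A\one=\one$. By the first identity, the two unitarity conditions are equivalent. When they hold, $vA\Theta=v\Theta(A^*)^{-1}=v\Theta$, so $vA=v$. Also $A(1)$ is then an orthogonal integer matrix fixing $\one$, hence a permutation matrix.
\end{proof}

It follows that $A\in\Gamma_n$ if and only if $A\oplus1\in\Gamma_{n+1}$. We form the unions $\Bu_\infty\subset\Gamma_\infty$ along these inclusions. They act on the module $V:=\bigoplus_{i\ge1}\Lambda e_i$ of finitely supported rows, and they preserve
\[
\varepsilon(w):=\sum_iw_i,\qquad
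\ip{w}{w'}:=w\Theta w'^*=\sum_iw_i\overline{w'_i}+s\sum_{i<j}w_i\overline{w'_j}.
\]
This form satisfies
\begin{equation}\label{eq:sym}
\ip w{w'}-t\,\overline{\ip{w'}w}=s\,\varepsilon(w)\overline{\varepsilon(w')}.
\end{equation}
If the support of $w$ lies entirely to the left of that of $w'$, then
\begin{equation}\label{eq:disjoint}
\ip w{w'}=s\,\varepsilon(w)\overline{\varepsilon(w')},\qquad \ip{w'}w=0 .
\end{equation}
The vectors $b_i:=e_i-e_{i+1}$ form a basis of $L:=\ker\varepsilon$. We have $\ip{b_i}{b_i}=1+t$ and
\begin{equation}\label{eq:sigma}
w\beta(\sigma_i)=w-\ip w{b_i}b_i .
\end{equation}

\section{Target Group of $B_3$ as a Free Product}

Identify $\Lambda b_1\oplus\Lambda b_2$ with $\Lambda^2$. The Gram matrix of this basis is $H:=\Sigma+t\Sigma^T$, where $\Sigma:=\sm10{-1}1$. The braids $\sigma_1$ and $\sigma_2$ act by $\sm{-t}011$ and $\sm1t0{-t}$.

Let $\omega$ be a primitive cube root of unity. Identify $\Q^2$ with $K:=\Q(\omega)$ by $(x_1,x_2)\mapsto x_1+x_2\omega$, so that $x\Sigma x^T$ is the field norm $\N(x)$. We also regard $a\in K^\times$ as the matrix of multiplication by $a$. It satisfies $a\Sigma a^T=\N(a)\Sigma$. With
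\[
\omega=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad
\delta:=\begin{pmatrix}0&t\\1&0\end{pmatrix},
\]
the generators $\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ of $B_3$ act by $t\omega$ and $-t\delta$.

\begin{definition}
Put $\Lambda_\Q:=\Q[t,t^{-1}]$. Let $\mathcal G$ be the group, modulo scalars, of all $g\in\GL(2,\Lambda_\Q)$ such that $gHg^*=cH$ for some positive rational $c$.

An \emph{admissible lattice} is a module $\LL=\Lambda^2M$ with $M\in\GL(2,\Lambda_\Q)$ such that $d^{-1}MHM^*$ is integral. Here $d=d(\LL)$ is the positive rational defined by $\det M=\pm dt^k$. Let $\mathcal X$ be the set of admissible lattices up to rational multiples, and let $o\in\mathcal X$ be the class of $\Lambda^2$.
\end{definition}

The relation $gHg^*=cH$ forces $\det g=\pm ct^j$ for some $j$. Hence $\mathcal G$ acts on $\mathcal X$ from the right.

\begin{lemma}\label{lem:stab}
Restriction to $\Lambda^2$ identifies $\overline\Gamma_3$ with the stabilizer of $o$ in $\mathcal G$, and $\overline{\Bu}_3$ with $\langle\omega,\delta\rangle$.
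\end{lemma}

\begin{proof}
Put $v_0:=(1,t,t^2)$ and $\Phi:=\varepsilon(v_0)$. The vector $v_0$ is fixed by $\Gamma_3$. By \eqref{eq:vtheta} and \eqref{eq:sym}, it is orthogonal to $\Lambda^2$ on both sides. An element of $\Gamma_3$ that is scalar on $\Lambda^2$ is therefore central. Conversely, a matrix commuting with both $\omega$ and $\delta$ is scalar. So $\overline\Gamma_3$ embeds in the stabilizer.

An element of the stabilizer is represented by some $g\in\GL(2,\Lambda)$ with $gHg^*=H$. The vector $u:=\Phi e_1-v_0=(t+t^2)b_1+t^2b_2$ is unimodular, and $\ip u{\Lambda^2}\subset\Phi\Lambda$. Hence $u$ spans the left kernel of $H$ over $\Lambda/\Phi\Lambda\cong\Z[\omega]$. Every unit of this ring has the form $\pm t^j$, so after rescaling $g$ we have $ug\equiv u\pmod\Phi$.

Extend $g$ to $\Q(t)^3$ by fixing $v_0$. The extension preserves $\varepsilon$ and the form, and its determinant is a unit. It sends $e_1$ to $e_1+(ug-u)/\Phi\in\Lambda^3$. Thus it lies in $\Gamma_3$.
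\end{proof}

Put $\KK:=K^\times/\Q^\times\subset\mathcal G$. The next lemma is a variant of Lee's structure theorem over fields; see \cite[Theorem 4.9 and Remark 4.16]{Lee3} and \cite{Leep}.

\begin{lemma}\label{lem:G}
We have $\mathcal G=\KK*\langle\delta\rangle$, where $\delta$ has order $2$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ act on the Bruhat--Tits tree of $\Q((t))$. The group $\KK$ fixes the standard vertex. It acts simply transitively on the neighbors of this vertex, which correspond to the lines in $\Q^2$. The involution $\delta$ exchanges the standard vertex with a neighbor.

Suppose that $g\in\mathcal G$ fixes the standard vertex. We may take $g\in\GL(2,\Q[t])$. Then $gH=cH(g^*)^{-1}$ has degree at most $1$. Since $\Sigma^T$ is invertible, $g$ is constant. The relation $g\Sigma g^T=c\Sigma$ now says that $g$ is an orientation-preserving similitude of $\N$, so $g\in K^\times$.

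Thus $\mathcal G$ acts simply transitively on oriented edges. The lemma follows from Bass--Serre theory \cite{Ser}, applied to the barycentric subdivision.
\end{proof}

We turn to the height. Put $P_+:=\Q[t]^2$ and $P_-:=t^{-1}\Q[t^{-1}]^2$. Every admissible lattice can be written as
\[
\LL=\Lambda^2M_+=\Lambda^2M_-,\qquad M_+\in\GL(2,\Q[t]),\quad M_-\in\GL(2,\Q[t^{-1}]).
\]
Indeed, start with a basis matrix $M$ having polynomial entries. If $M(0)$ is singular, a change of basis in $\GL(2,\Z)$ makes one row divisible by $t$. Dividing that row by $t$ lowers the degree of $\det M$. Repeating this gives $M_+$, and $M_-$ is found symmetrically.

It follows that $\LL\cap P_+=\Z[t]^2M_+$ and $\LL\cap P_-=t^{-1}\Z[t^{-1}]^2M_-$.

\begin{definition}
The \emph{height} of an admissible lattice is the index
\[
D(\LL):=[\,\LL:(\LL\cap P_+)\oplus(\LL\cap P_-)\,].
\]
We also put $E(\LL):=\Z^2M_+(0)$ and $E'(\LL):=\Z^2M_-(\infty)$. These are the groups of lowest and of highest coefficients of elements of $\LL$.
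\end{definition}

The quotient defining $D$ is a torsion group, because $\Q\LL=P_+\oplus P_-$. It is finitely generated, because $t^{-k}\Z[t^{-1}]^2M_+\subset P_-$ for large $k$. So $D(\LL)$ is a positive integer. Constant matrices preserve $P_\pm$, so $D$ is a $\KK$-invariant function on $\mathcal X$. Clearly $D(o)=1$.

Both $E(\LL)$ and $E'(\LL)$ have covolume $d=d(\LL)$ relative to $\Z^2$. The constant term of $d^{-1}M_+HM_-^*$ is $d^{-1}M_+(0)\Sigma M_-(\infty)^T$, an integer matrix of determinant $\pm1$. Hence
\begin{equation}\label{eq:perfect}
E(\LL)\times E'(\LL)\to\Z,\qquad (x,x')\mapsto d^{-1}x\Sigma x'^T
\end{equation}
is a perfect pairing.

\begin{lemma}\label{lem:height}
If $a$ is a primitive vector of $E(\LL)$, then
\[
D(\LL a^{-1}\delta)=D(\LL)\,\frac{\N(a)}{d(\LL)} .
\]
\end{lemma}

\begin{proof}
Replacing $\LL$ by $\LL a^{-1}$, we may assume that $a=(1,0)$. The second coordinates of the vectors in $E(\LL)$ then form the group $d\Z$. By \eqref{eq:perfect}, we have $E'(\LL)\cap\Q(0,1)=\Z(0,1)$.

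Since $\LL\delta=\LL\delta^{-1}$, the number $D(\LL\delta)$ is the index of $(\LL\cap P_+\delta)\oplus(\LL\cap P_-\delta)$ in $\LL$. Here
\[
P_+\delta=tP_++\Q(1,0),\qquad P_-\delta=P_-+\Q(0,1).
\]
Consider the group $\LL/\bigl((\LL\cap P_+\delta)\oplus(\LL\cap P_-)\bigr)$, which is finitely generated of rank one. The images of $\LL\cap P_+$ and $\LL\cap P_-\delta$ in it have indices $D(\LL)$ and $D(\LL\delta)$. Taking the constant term of the second coordinate defines a homomorphism from this group to $\Q$. It maps the two images isomorphically onto $d\Z$ and $\Z$, respectively. Therefore $D(\LL)=d\,D(\LL\delta)$.
\end{proof}

\begin{lemma}\label{lem:fixed}
The only point of $\mathcal X$ fixed by $\delta$ is $o$. The group $\KK$ acts freely outside the orbit $o\KK$, and the stabilizer of $o$ in $\KK$ is $\langle\omega\rangle\cong\Z/3$.
\end{lemma}

\begin{proof}
If $\LL\delta$ is a rational multiple of $\LL$, then comparing $d$ gives $\LL\delta=\LL$. If $\LL a=c\LL$ with $a\in K\setminus\Q$ and $c\in\Q$, then $a/c$ preserves $E(\LL)$. So $a/c$ is a unit of $\Z[\omega]$ other than $\pm1$, and $\LL\omega=\LL$.

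In these two cases, $\LL$ is a module over $O=\Lambda[\delta]\cong\Z[t^{\pm1/2}]$ or over $O=\Z[\omega][t^{\pm1}]$. Each ring is factorial, and $\Lambda^2\cong O$ as an $O$-module. Write the fractional ideal $\LL$ as $\gamma\mathfrak a$, where $\mathfrak a\subset O$ lies in no proper principal ideal. Then $O/\mathfrak a$ is finite.

Now $\mathfrak a$ is free of rank two over $\Lambda$, and a square matrix over $\Lambda$ with finite cokernel is invertible. Hence $\LL=\gamma O$, and $\gamma$ is a unit of $O\otimes\Q$. In the first case, $\gamma$ is a rational multiple of a power of $\delta$. In the second, it is an element of $K^\times$ times a power of $t$.
\end{proof}

Define a graph $\mathcal Y$ whose vertices are the $\KK$-orbits in $\mathcal X$. Each pair $\{x,x\delta\}$ with $x\ne o$ is an edge joining $x\KK$ to $x\delta\KK$. Loops and multiple edges are allowed.

Apply the structure theorem of Bass--Serre theory to the action of $\overline\Gamma_3$ on the subdivided tree of Lemma~\ref{lem:G}. By Lemma~\ref{lem:stab}, the edges of the quotient are the points of $o\mathcal G$, and its vertices are the $\KK$-orbits and the $\langle\delta\rangle$-orbits of these points. The edge groups are trivial. By Lemma~\ref{lem:fixed}, so are the vertex groups, except at the two ends of the edge $o$. Therefore
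\begin{equation}\label{eq:kurosh}
\overline\Gamma_3=\langle\omega\rangle*\langle\delta\rangle*\pi_1(\mathcal Y,o\KK).
\end{equation}
It remains to find infinitely many independent cycles in $\mathcal Y$.

\begin{lemma}\label{lem:descent}
From every vertex of $\mathcal Y$ there is a path to $o\KK$ along which $D$ never increases.
\end{lemma}

\begin{proof}
Consider all vertices reachable from the given one by paths along which $D$ never increases. Call a lattice \emph{minimal} if it represents a vertex of least height among these.

If $\LL$ is minimal, Lemma~\ref{lem:height} gives $\N(a)\ge d(\LL)$ for every nonzero $a\in E(\LL)$. By Lagrange's theorem on binary forms, the minimum of $\N$ on the nonzero vectors of a lattice of covolume $d$ is at most $d$, with equality only for the hexagonal lattices $a\Z[\omega]$. So $E(\LL)=a\Z[\omega]$ for some $a$. Replacing $\LL$ by $\LL a^{-1}$, we obtain a minimal lattice with $E(\LL)=\Z^2$ and $d(\LL)=1$. Call such a lattice \emph{normalized}.

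If $\LL$ is normalized, so is $\LL\omega$. We claim that $\LL\delta$ is normalized too. By Lemma~\ref{lem:height} it has the same height as $\LL$, so it is minimal. Thus $E(\LL\delta)=a\Z[\omega]$ with $\N(a)=1$. Let $(\alpha,0)$ be primitive in $E(\LL\delta)$. Lemma~\ref{lem:height} gives $D(\LL)=\alpha^2D(\LL\delta)$, so $\alpha=\pm1$. Hence $a$ is a unit, which proves the claim.

Consequently, all translates of a normalized lattice $\LL$ by $B_3$ are normalized. For $x=(x_1,x_2)\in\LL$, we have the $t$-adic limits
\[
\lim_{k\to\infty}x\beta(\sigma_1)^k=\frac{x_2}{1+t}\,(1,\,1+t),\qquad
\lim_{k\to\infty}x\beta(\sigma_2)^k=\frac{x_1}{1+t}\,(1+t,\,t).
\]
So every nonzero coordinate $x_j$ of an element of $\LL$ has an integer as its lowest coefficient.

The $j$-th coordinates form a $\Lambda$-module generated by two elements that are coprime in $\Lambda_\Q$. This module therefore equals $\gamma\mathfrak a$, where $\gamma\in\Q^\times$ and $\mathfrak a\subset\Lambda$ is an ideal of finite index. Such an ideal contains $1-t^m$ for some $m\ge1$, so $\gamma\in\Z$. Thus $\LL\subset\Lambda^2$, and $d(\LL)=1$ gives $\LL=\Lambda^2$.
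\end{proof}

\begin{lemma}\label{lem:peaks}
Infinitely many vertices of $\mathcal Y$ have two distinct edges leading to vertices of strictly smaller height.
\end{lemma}

\begin{proof}
Let $k\ge21$ be a multiple of $7$. Put
\[
d:=k^2+k+1,\qquad a:=(-1,\,k-2),\qquad a':=(k+3,\,7).
\]
Then $\Z a+\Z a'$ has index $d$ in $\Z^2$, and
\[
\N(a)=k^2-3k+3<d,\qquad \N(a')=k^2-k+37<d.
\]
A prime dividing both $d$ and $\N(a)$ is odd and divides $2k-1$. So it divides $4d-(2k-1)(2k+3)=7$. Since $d\equiv1\pmod7$, the numbers $d$ and $\N(a)$ are coprime.

The vector $\xi:=(1,-kt)$ satisfies $\xi H\xi^*=(1+t)d$. Hence the form takes values in $d\Lambda$ on
\[
\LL:=d\Lambda^2+\Lambda\,\xi a .
\]
Choose $g\in\mathrm{SL}(2,\Z)$ congruent modulo $d$ to the matrix $\mathrm{diag}(1,\N(a)^{-1})\,a$. Then
\[
\LL=\Lambda^2\begin{pmatrix}1&-k\N(a)t\\0&d\end{pmatrix}g .
\]
So $\LL$ is admissible, $d(\LL)=d$, and $E(\LL)=\Z a+d\Z^2$. This last group is contained in $\Z a+\Z a'$ and has the same covolume, so the two are equal. In particular, $a$ and $a'$ are primitive in $E(\LL)$.

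By Lemma~\ref{lem:height}, both $\LL a^{-1}\delta$ and $\LL a'^{-1}\delta$ are lower than $\LL$. So the vertex of $\LL$ is not $o\KK$, and the two edges are distinct by Lemma~\ref{lem:fixed}.

Finally, the finite set of values less than $1$ taken by $\N/d$ on $E(\LL)$ depends only on the vertex. As $k$ grows, $\N(a)/d$ tends to $1$ from below. Hence infinitely many vertices occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:descent}, the countable graph $\mathcal Y$ is connected. Take a vertex as in Lemma~\ref{lem:peaks}. The other ends of its two descending edges are joined to $o\KK$ by paths which avoid it. So the vertex lies on an embedded cycle.

A connected graph with finitely generated fundamental group has only finitely many vertices on embedded cycles. Thus $\pi_1(\mathcal Y)$ is free of countably infinite rank. The theorem follows from \eqref{eq:kurosh} and Lemma~\ref{lem:stab}.
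\end{proof}

\section{Hurwitz Monoid and the Transitivity}

From now on, the number of strands is unrestricted. Put $\nu(w):=\ip ww$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:rows}
\begin{enumerate}
\item[(a)] The orbit $e_1\Bu_\infty$ consists of all $w\in V$ with $\varepsilon(w)=\nu(w)=1$.
\item[(b)] For every $f\in1+(1+t)y\Z[y]$, there is $w\in V$ with $\varepsilon(w)=1$ and $\nu(w)=f$.
\end{enumerate}
\end{theorem}

A generator of the braid group replaces two adjacent entries $(a,b)$ by $(sa+b,ta)$. In particular, it replaces $(0,b)$ by $(b,0)$. So zero entries can be inserted and deleted without changing an orbit. This leads to the following definition.

\begin{definition}
The \emph{Hurwitz monoid} $\mathcal M$ is generated by letters $[a]$, $a\in\Lambda$. The relations are that $[0]$ is the identity and that
\begin{equation}\label{eq:rel}
[a][b]=[sa+b][ta].
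\end{equation}
The map $w\mapsto[w_1][w_2]\cdots$ identifies the orbit set $V/\Bu_\infty$ with $\mathcal M$.
\end{definition}

The functions $\varepsilon$ and $\nu$ are defined on $\mathcal M$. The first is additive, and \eqref{eq:disjoint} gives
\[
\nu(uu')=\nu(u)+\nu(u')+s\,\varepsilon(u)\overline{\varepsilon(u')}.
\]
Let $\tau$ be the automorphism $[a]\mapsto[ta]$. For a letter $[a]$ and a word $u$, the relation \eqref{eq:rel} implies
\begin{gather}
[a]=[sa][ta]=[t^{-1}a][-t^{-1}sa],\label{eq:split}\\
u\,[b]=[b+s\varepsilon(u)]\,\tau(u).\label{eq:pass}
\end{gather}
Suppose that $\varepsilon(u)=0$. Taking $b=0$ in \eqref{eq:pass} shows that $\tau(u)=u$, and then \eqref{eq:pass} shows that $u$ is central. This applies in particular to
\[
z:=[-s^2][s^2].
\]

\begin{lemma}\label{lem:cancel}
For every $k\ge1$, there is a word $p_k$ such that $c=z^kp_k\tau^{2k}(c)$ for all $c\in\mathcal M$ with $\varepsilon(c)=1$. Consequently, if $\varepsilon(c)=\varepsilon(c')=1$ and $z^kc=z^kc'$, then $c=c'$.
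\end{lemma}

\begin{proof}
By \eqref{eq:pass}, we have $c=[s][st]\tau^2(c)$. Repeated use of \eqref{eq:split} gives
\begin{align*}
[s][st]&=[t^{-1}s]\,[-t^{-1}s^2]\,[ts^2]\,[t^2s]\\
&=[t^{-1}s]\,[-t^{-1}s^3]\,[-s^3]\,[-ts^2]\,[ts^2]\,[t^2s].
\end{align*}
The last word contains the central subword $\tau(z)=z$. This defines $p_1$, and iteration defines $p_k$. For the second assertion, apply $\tau^{2k}$ to $z^kc=z^kc'$ and multiply on the left by $p_k$.
\end{proof}

Let $\mathcal M':=\mathcal M[z^{-1}]$. The maps $\varepsilon$, $\nu$ and $\tau$ extend to $\mathcal M'$. By Lemma~\ref{lem:cancel}, distinct elements of $\mathcal M$ with $\varepsilon=1$ remain distinct in $\mathcal M'$.

By \eqref{eq:rel}, we have $[a][-a]=\tau([-a][a])=[-a][a]$. Hence the letters $n_k:=[t^ks^2]$ are invertible in $\mathcal M'$, with $n_k^{-1}=z^{-1}[-t^ks^2]$. Define the groups
\[
\mathcal U:=\langle z,\ n_k\ (k\in\Z)\rangle,\qquad
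\mathcal Z:=\{u\in\mathcal U:\varepsilon(u)=0\}.
\]
Every element of $\mathcal Z$ is a power of $z$ times a word with $\varepsilon=0$. So it is central in $\mathcal M'$ and fixed by $\tau$. The map $\varepsilon$ identifies $\mathcal U/\mathcal Z$ with $s^2\Lambda$. The next lemma is close to Clauwens's description of the adjoint group of an Alexander quandle \cite{Cla}.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[(a)] If $q$ is congruent to $0$ or $\pm s^2$ modulo $s^3$, then $[q]\in\mathcal U$.
\item[(b)] The map $\nu$ is an isomorphism from $\mathcal Z$ onto $(1+t)y^2\Z[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=\pm t^ks^2$ and any $a\in\Lambda$, the relation \eqref{eq:rel} gives
\begin{equation}\label{eq:conj}
[a+sp]=[p]\,[a]\,[tp]^{-1}.
\end{equation}
Starting from $a=0$ or $a=\pm s^2$ and iterating, we obtain (a).

The elements $\varepsilon(n_k)$ form a $\Z$-basis of $s^2\Lambda$, so $\mathcal Z=\langle z\rangle[\mathcal U,\mathcal U]$. Commutators in $\mathcal U$ are central and fixed by $\tau$. Hence $\mathcal Z$ is generated by $z$ and the elements $c_k:=n_0n_k(n_kn_0)^{-1}$ with $k\ge1$. The map $\nu$ is additive on $\mathcal Z$. We have $\nu(z)=(1+t)y^2$ and
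\[
\nu(c_k)=sy^2(t^{-k}-t^k)=-(1+t)y^3\,(t^{k-1}+t^{k-3}+\dots+t^{1-k}).
\]
The last factor is a polynomial in $y$ of degree $k-1$ with leading coefficient $\pm1$. So the generators map to a $\Z$-basis of $(1+t)y^2\Z[y]$, which proves (b).
\end{proof}

We now calculate in the quotient monoid $\mathcal M'/\mathcal Z$. For $q\in s^2\Lambda$, let $\{q\}$ be the element of $\mathcal U/\mathcal Z$ on which $\varepsilon$ takes the value $q$. Thus $[q]=\{q\}$ for $q$ as in Lemma~\ref{lem:Z}(a).

\begin{lemma}\label{lem:absorb}
Let $j\in\{0,1,2\}$ and $a\equiv s^j\pmod{s^{j+1}}$. The following hold in $\mathcal M'/\mathcal Z$.
\begin{enumerate}
\item[(a)] The letter $[a]$ commutes with $\{q\}$ for every $q\in s^2\Lambda$.
\item[(b)] We have $[a+q]=\{q\}[a]$ for every $q\in s^3\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, part (b) follows from part (a) by iterating \eqref{eq:conj}. We prove (a) by descending induction on $j$. The case $j=2$ is clear, since then $[a]\in\mathcal U$.

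Let $j\le1$. Suppose that $q$ is as in Lemma~\ref{lem:Z}(a) and satisfies
\begin{equation}\label{eq:cond}
[sa+q]=\{q\}[sa].
\end{equation}
Then
\[
[a]\{q\}=[a][q]=[sa+q][ta]=\{q\}[sa][ta]=\{q\}[a].
\]
By part (b) for $j+1$, the condition \eqref{eq:cond} holds for all $q\in s^3\Lambda$. Since $s^2\Lambda/s^3\Lambda\cong\Z$, it remains to check it for one $q\equiv\pm s^2\pmod{s^3}$.

For $j=1$, take $q=-sa$. Both sides of \eqref{eq:cond} are then the identity. For $j=0$, take $q=t^{-1}s^2a$. Then $sa+q=t^{-1}sa$, and $[t^{-1}sa]=[q][sa]$ by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
(a) We begin with a reduction step. Consider a word $[q_1]\cdots[q_k][a]$ with $a\equiv s^j\pmod{s^{j+1}}$ and all $q_i\in s^{j+1}\Lambda$. We claim that it equals a word of the same kind with all $q_i\in s^{j+2}\Lambda$.

The square of a braid generator acts on the last two letters by
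\[
(q,a)\mapsto\bigl((t+s^2)q+sa,\ t(a+sq)\bigr).
\]
Its matrix is the identity modulo $s$, so this map and its inverse preserve the stated congruences. The map adds $s^{j+1}$ to $q$ modulo $s^{j+2}$. A suitable power therefore brings $q$ into $s^{j+2}\Lambda$. Move the resulting letter to the far left, using $[q'][q]=[t^{-1}q][q'-t^{-1}sq]$. This leaves the other $q_i$ unchanged modulo $s^{j+2}$. Repeating the procedure proves the claim.

Now let $\varepsilon(w)=\nu(w)=1$. Then $w(1)$ is a standard basis vector. Modulo $s$ the braid generators act as transpositions, so we may assume that the letter congruent to $1$ comes last. Apply the reduction with $j=0$. Split the last letter $[a]$ as $[sa][ta]$, and apply the reduction with $j=1$ to the part of the word ending in $[sa]$. We obtain
\[
w=[q_1]\cdots[q_k][a'][a''],\qquad q_i\in s^3\Lambda,\qquad a'\equiv s+ms^2\pmod{s^3}
\]
for some integer $m$. From $\varepsilon(w)=1$ we get $a''\equiv t-ms^2\pmod{s^3}$. Then
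\[
1=\nu(w)\equiv a'\overline{a'}+a''\overline{a''}+sa'\overline{a''}\equiv1-2ms^2\pmod{s^3},
\]
so $m=0$.

By Lemma~\ref{lem:absorb}, we have $w=\{q\}[s][t]=\{q\}[1]$ in $\mathcal M'/\mathcal Z$ for some $q$. Comparing $\varepsilon$ gives $q=0$. Hence $w=\zeta[1]$ in $\mathcal M'$ for some $\zeta\in\mathcal Z$. Comparing $\nu$ gives $\nu(\zeta)=0$, so $\zeta$ is trivial by Lemma~\ref{lem:Z}(b). By Lemma~\ref{lem:cancel}, we conclude that $w=[1]$ in $\mathcal M$.

(b) For an integer $m$, the word $c:=[1+my][-my]$ has $\varepsilon(c)=1$ and $\nu(c)=1+(1+t)(my+m^2y^2)$. Choose $m$ so that $f-\nu(c)\in(1+t)y^2\Z[y]$. By Lemma~\ref{lem:Z}(b), this difference equals $\nu(z^{-k}u)$ for some $k\ge1$ and some word $u$ with $\varepsilon(u)=0$. By Lemma~\ref{lem:cancel}, we can write $c=z^kc'$ in $\mathcal M$. The word $uc'$ has the required properties.
\end{proof}

\section{Wall Forms and the Proof of Theorem 1.2}

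A \emph{frame} is a matrix $R$ with finitely many rows, all in $L$, which has a right inverse over $\Lambda$. We write $\ip R{R'}:=R\Theta R'^*$ for the matrix of pairings between rows, and $(R;R')$ for the matrix obtained by stacking $R$ on $R'$. The following description of isometries goes back to Wall \cite{Wall}.

\begin{definition}
A \emph{Wall pair} $(R,\Omega)$ consists of a frame $R$ with $m$ rows and a matrix $\Omega\in\GL(m,\Q(t))$ such that
\[
\Omega^{-1}\text{ is integral},\qquad \Omega+t\Omega^*=\ip RR,
\]
and each row of $R(1)$ has the form $e_i-e_j$ with $i\ne j$. The last condition holds exactly when the diagonal entries of $\ip RR(1)$ equal $2$. For a Wall pair, define
\[
X(R,\Omega):\ w\mapsto w-\ip wR\,\Omega^{-1}R .
\]
A matrix $\Omega$ with integral inverse is \emph{good} if $X(R,\Omega)\in\Bu_\infty$ for every Wall pair $(R,\Omega)$.
\end{definition}

For any square matrix $T$, the map $w\mapsto w-\ip wRTR$ preserves $\varepsilon$. By \eqref{eq:sym}, it changes $\ip w{w'}$ by
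\begin{equation}\label{eq:defect}
\ip wR\,\bigl(T\ip RRT^*-tT-T^*\bigr)\,\ip{w'}R^* .
\end{equation}
For a Wall pair and $T=\Omega^{-1}$, this vanishes. Hence $X(R,\Omega)\in\Gamma_\infty$. Direct substitution gives, for $P\in\GL(m,\Lambda)$,
\begin{equation}\label{eq:basic}
X(PR,P\Omega P^*)=X(R,\Omega),\qquad X(R,\Omega)^{-1}=X(R,t\Omega^*).
\end{equation}
Likewise, when $(R_1;R_2)$ is a frame,
\begin{equation}\label{eq:product}
X(R_1,\Omega_1)\,X(R_2,\Omega_2)
=X\left((R_1;R_2),\begin{pmatrix}\Omega_1&\ip{R_1}{R_2}\\0&\Omega_2\end{pmatrix}\right).
\end{equation}
Every Wall pair with a block upper triangular matrix has the form on the right. So a block triangular matrix with good diagonal blocks is good; the lower triangular case follows by reordering the rows.

We first use Theorem~\ref{thm:rows}(b) to extend frames.

\begin{lemma}\label{lem:extend}
Let $R$ be a frame and $j\ge1$. Let $\kappa$ be an integral column such that $-\kappa(1)$ is the $j$-th column of $R(1)$. Then there is $b\in L$ such that $(R;b)$ is a frame and
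\[
\ip Rb=\kappa,\qquad \ip bb=1+t,\qquad b(1)=e_l-e_j,
\]
where $l$ can be taken larger than any given bound.
\end{lemma}

\begin{proof}
Let $N\ge j$ be large enough that $R$ is supported on the first $N$ coordinates. The column $(\kappa+\ip R{e_j})/\overline s$ is integral. Since $R\Theta$ has a right inverse, this column equals $\ip R{u'}$ for some $u'\in\Lambda^N$. Subtracting $\varepsilon(u')e_{N+1}$, which pairs trivially with $R$, we may assume that $u'\in L$. Then $u:=-e_j+su'$ satisfies $\ip Ru=\kappa$ and $\varepsilon(u)=-1$.

By \eqref{eq:sym}, the element $\varphi:=1-\nu(u)$ satisfies $\varphi=t\overline\varphi$. It also vanishes at $t=1$, so $\varphi\in(1+t)y\Z[y]$. By Theorem~\ref{thm:rows}(b), there is $w$ with $\varepsilon(w)=1$ and $\nu(w)=2-\nu(u)$. Shift $w$ so that it is supported beyond the coordinate $N+1$, and put $b:=u+w$.

By \eqref{eq:disjoint}, we have $\ip Rb=\kappa$ and $\ip bb=2-s=1+t$. The vector $w(1)$ is a standard basis vector. Finally, the sum of the coordinates beyond $N+1$ vanishes on $R$ and equals $1$ on $b$. So $(R;b)$ is a frame.
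\end{proof}

\begin{lemma}\label{lem:refl}
The $1\times1$ matrix $(1)$ is good. Hence every unitriangular integral matrix is good.
\end{lemma}

\begin{proof}
Let $(b,1)$ be a Wall pair with $b(1)=e_i-e_j$, and write $X_b:=X(b,1)$. Put $b':=e_l-e_j$, where $l$ lies beyond the support of $b$. Then $(b;b')$ is a frame. Lemma~\ref{lem:extend} gives a Wall pair $(c,1)$ with $\ip bc=\ip{b'}c=1$. Since $\ip cb=t$, we have
\[
bX_cX_b=(b-c)X_b=-tb-(c-tb)=-c.
\]
Similarly $b'X_cX_{b'}=-c$. As $b'$ lies in the braid orbit of $-b_1$, it follows that $b=-b_1A$ for some $A\in\Gamma_\infty$.

By Theorem~\ref{thm:rows}(a), we have $e_1A=e_1g_1$ for some $g_1\in\Bu_\infty$. The first coordinate of $w:=e_2Ag_1^{-1}$ is $\ip w{e_1}=\ip{e_2}{e_1}=0$. Applying the same theorem to the strands $2,3,\dots$, we find $g_2\in\Bu_\infty$ with $e_1g_2=e_1$ and $e_2g_2=w$. Then $g:=g_2g_1$ has the same first two rows as $A$. So $b=-b_1g$, and $X_b=g^{-1}\beta(\sigma_1)g$ by \eqref{eq:sigma}.
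\end{proof}

The next lemma deforms a Wall form by adding reflections and splitting the product in a different way. It is similar to the stable triangularization of Seifert forms under Hopf plumbing; compare \cite{NR}. We write $\Omega\equiv\Omega'$ when all entries of $\Omega-\Omega'$ lie in $s\Lambda$.

\begin{lemma}\label{lem:deform}
Let $(R,\Omega)$ be a Wall pair of size $m$, and let $\Omega'\equiv\Omega$ have integral inverse. Then $\Psi:=\Omega\Omega'^{-1}$ lies in $\GL(m,\Lambda)$ and $\Psi\equiv I$. Moreover, there are $\kappa\in\GL(m,\Z)$ and Wall pairs such that
\[
X(R,\Omega)\,X(R_1,I)=X(R_2,\kappa^{-1}\Psi\kappa)\,X(R_3,\Omega').
\]
If $\Omega\equiv I$, one can take $\kappa=I$.
\end{lemma}

\begin{proof}
The first assertion follows from $\Psi=I+(\Omega-\Omega')\Omega'^{-1}$ and $\Psi^{-1}=I+(\Omega'-\Omega)\Omega^{-1}$.

The rows $e_i-e_j$ of $R(1)$ are linearly independent, so they are the edges of a forest. Discard one vertex from each component. The columns of $R(1)$ at the remaining $m$ vertices form a matrix $-\kappa\in\GL(m,\Z)$. If $\Omega\equiv I$, the edges are disjoint, and keeping the vertices with entry $-1$ gives $\kappa=I$.

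Define a matrix $x\equiv0$ by $\kappa x^*=\Omega'-\Omega$. Apply Lemma~\ref{lem:extend} once at each of the $m$ chosen vertices. This gives a frame $(R;R_1)$ with $\ip R{R_1}=\kappa-x$ and $\ip{R_1}{R_1}=(1+t)I$. By \eqref{eq:product},
\[
X(R,\Omega)X(R_1,I)=X\bigl((R;R_1),\widehat\Omega\bigr),\qquad
\widehat\Omega:=\begin{pmatrix}\Omega&\kappa-x\\0&I\end{pmatrix}.
\]
Consider the block rows $p:=(I\ \ x)$ and $p':=(0\ \ I)-(\Omega'^{-1}\kappa)^*p$. The matrix $(p';p)$ lies in $\GL(2m,\Lambda)$. From $p\widehat\Omega=(\Omega\ \ \kappa)$ we obtain
\[
p\widehat\Omega p^*=\Omega',\qquad p\widehat\Omega p'^*=0,\qquad
p'\widehat\Omega p'^*=(0\ \ I)p'^*=I-x^*\Omega'^{-1}\kappa=\kappa^{-1}\Psi\kappa .
\]
Put $R_2:=p'(R;R_1)$ and $R_3:=p(R;R_1)$. We have $\ip{R_2}{R_2}(1)=2I$ and $R_3(1)=R(1)$, so these frames give Wall pairs. The identity follows from \eqref{eq:basic} and \eqref{eq:product}.
\end{proof}

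\begin{lemma}\label{lem:K1}
Every $\Psi\in\GL(m,\Lambda)$ with $\Psi\equiv I$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deform} with $\kappa=I$, the good matrices in $\GL(m,\Lambda)$ congruent to $I$ are closed under multiplication. By Lemma~\ref{lem:refl} and \eqref{eq:basic}, the matrix $(t)$ is good. So $(t^2)$ is good, and then $(t^{-1})=t(t^2)^*$ is good.

Let $\mathcal H_m$ be the group generated by the elementary matrices $E_{ij}(a)$ with $a\in s\Lambda$ and by the diagonal matrices whose diagonal entries are powers of $t$. By the preceding paragraph, every element of $\mathcal H_m$ is good.

We claim that $\GL(m,\Z)$ normalizes $\mathcal H_m$ for $m\ge3$. Signed permutation matrices do so, and it suffices to conjugate each generator by $E_{21}(1)$. A diagonal generator becomes a triangular matrix in $\mathcal H_m$. For $(i,j)\ne(1,2)$, the matrix $E_{ij}(a)$ becomes a product of at most two generators. The matrix $E_{12}(a)$ becomes
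\[
Q(a):=I+a\,(e_1+e_2)^T(e_2-e_1),\qquad\text{where}\quad Q(a+a')=Q(a)Q(a').
\]
Since $s\Lambda=\Z s+s^2\Lambda$, two cases remain. First,
\[
Q(s)=E_{21}(-t^{-1}s)\,\mathrm{diag}(t,t^{-1},1,\dots,1)\,E_{12}(t^{-1}s).
\]
Second, for $a\in s\Lambda$, the matrix $Q(sa)$ is the commutator of $I+s(e_1+e_2)^Te_3$ and $I+a\,e_3^T(e_2-e_1)$. Both of these lie in $\mathcal H_m$. This proves the claim.

Now $\det\Psi=t^j$ for some $j$. By the Bass--Heller--Swan theorem \cite{BHS}, the determinant is an isomorphism $K_1(\Lambda)\cong\Lambda^\times$. So for large $k$, the matrix $(\Psi\oplus I_k)\,\mathrm{diag}(t^{-j},1,\dots,1)$ is a product of elementary matrices over $\Lambda$. Each of these is an integer matrix times an element of $\mathcal H_{m+k}$. By the claim, $\Psi\oplus I_k=hg$ with $h\in\mathcal H_{m+k}$ and $g\in\GL(m+k,\Z)$. Evaluating at $t=1$ gives $g=I$. Thus $\Psi\oplus I_k$ is good.

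Any Wall pair $(R,\Psi)$ extends to one with matrix $\Psi\oplus I_k$ by adding vectors $b_l$ on disjoint pairs of unused strands. Hence $\Psi$ is good by \eqref{eq:product}.
\end{proof}

Lemmas~\ref{lem:deform} and~\ref{lem:K1} give the following.

\begin{corollary}\label{cor:cong}
If $\Omega'$ is good and $\Omega\equiv\Omega'$ has integral inverse, then $\Omega$ is good.
\end{corollary}

It remains to deal with the denominators of $\Omega$. Suppose that $T:=\Omega^{-1}$ and $\Omega+t\Omega^*$ are integral, and that $\det T(1)=\pm1$. The \emph{linking form} of $\Omega$ is
\[
\lambda(x,x'):=x\Omega x'^*\in\Q(t)/\Lambda\qquad\text{on}\qquad \mathcal A:=\Lambda^m/\Lambda^mT .
\]
Since $\Omega$ and $-t\Omega^*$ agree modulo $\Lambda$, this form is well defined and nonsingular, and $\overline s\lambda$ is Hermitian. The element $s$ acts invertibly on $\mathcal A$, because $\det T$ annihilates $\mathcal A$.

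We use the classical realization of Blanchfield forms by Seifert matrices. See Levine \cite[Sections 12 and 14]{Lev}, and Ranicki \cite{Ran} for an algebraic proof.

\begin{theorem}\label{thm:seifert}
Let $\mathcal A$ be a $\Lambda$-module presented by a square matrix whose determinant is $\pm1$ at $t=1$. For every nonsingular Hermitian form $\mathcal A\times\mathcal A\to\Q(t)/\Lambda$, there is a square integer matrix $S$, of some size $r$, with the following properties. We have $\det(S-S^T)=1$, and for $W:=S-tS^T$ the given form is isometric to $(x,x')\mapsto(t-1)\,xW^{-1}x'^*$ on $\Lambda^r/\Lambda^rW$.
\end{theorem}

\begin{lemma}\label{lem:model}
For $\Omega$ as above, there is a good matrix $\Omega_1$ whose linking form is isometric to that of $\Omega$, and such that $\Omega_1(1)$ is a direct sum of copies of $\sm10{-1}1$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:seifert} to $\overline s\lambda$. Since $(t-1)/\overline s=t$, the form $\lambda$ is isometric to the linking form of $tW^{-1}$. Note that $W=-tW^*$.

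Let $C$ and $C'$ be the direct sums of $r/2$ copies of $\sm1{-1}01$ and $\sm10{-t}1$, respectively. After an integer change of basis, the unimodular skew-symmetric matrix $W(1)$ equals $C-C^T$. The matrix $W_0:=C-C'$ lies in $\GL(r,\Lambda)$ and satisfies $W_0=-tW_0^*$. So replacing $W$ by $\widetilde W:=W\oplus W_0$ does not change the linking form.

We next write $\widetilde W$ as a difference of two invertible matrices. Each diagonal entry of $W$ lies in $s\Lambda$, so it is congruent modulo $s^2$ to $1-t^k$ for some integer $k$. Hence
\[
W=U-U'+\Delta,
\]
where $U$ is upper unitriangular with $U(1)=C$, the matrix $U'$ is lower triangular with powers of $t$ on the diagonal, and $\Delta$ has entries in $s^2\Lambda$. The matrix $C^{-1}-C'^{-1}=-C^{-1}W_0C'^{-1}$ is invertible over $\Lambda$. Put
\[
Y:=s^{-1}(C^{-1}-C'^{-1})^{-1}\Delta,\qquad
\Xi_1:=\begin{pmatrix}U+sC^{-1}Y&sI\\Y&C\end{pmatrix},\qquad
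\Xi_2:=t\Xi_1^*+\widetilde W .
\]
Then $Y\equiv0$ and $t\Xi_2^*=\Xi_1-\widetilde W$. The Schur complements of the lower right blocks in $\Xi_1$ and $\Xi_1-\widetilde W$ are $U$ and $U'$. So $\Xi_1$ and $\Xi_2$ lie in $\GL(2r,\Lambda)$. Both are congruent to the unitriangular matrix $C\oplus C$, and so both are good by Corollary~\ref{cor:cong}.

Define
\[
\Omega_1:=\Xi_2\widetilde W^{-1}\Xi_1=\Xi_2\,(t\widetilde W^{-1})\,\Xi_2^*+\Xi_2 .
\]
The second expression shows that $x\mapsto x\Xi_2$ is an isometry from the linking form of $\Omega_1$ to that of $t\widetilde W^{-1}$. It also shows that
\[
\Omega_1+t\Omega_1^*=\Xi_2+t\Xi_2^*=\Xi_1+t\Xi_1^*=:h .
\]
We have
\[
\Xi_1^{-1}+\Xi_2^{-1}-\Xi_1^{-1}h\,\Xi_2^{-1}=\Xi_1^{-1}\widetilde W\,\Xi_2^{-1}=\Omega_1^{-1}.
\]
Thus $X(R,\Omega_1)=X(R,\Xi_1)X(R,\Xi_2)$ for every Wall pair $(R,\Omega_1)$, and $\Omega_1$ is good. Finally, $C(C-C^T)^{-1}C=C^T$ gives $\Omega_1(1)=C^T\oplus C^T$.
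\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The ``if'' part follows from the remark after Lemma~\ref{lem:theta}. Conversely, let $A\in\Gamma_n$. Multiplying by an element of $\Bu_n$, we may assume that $A$ and $\beta(\sigma_1\cdots\sigma_{n-1})$ have the same value at $t=1$.

Let $R:=(b_1;\dots;b_{n-1})$. The rows of $I-A$ lie in $L$. Since $v(I-A)=0$, the columns of $\Theta^{-1}(I-A)$ have sum zero by \eqref{eq:vtheta}. Hence
\[
A=I-\Theta R^*TR
\]
for a unique integral matrix $T$, and $T(1)$ is determined by $A(1)$. By \eqref{eq:sigma} and \eqref{eq:product}, the corresponding matrix for $\beta(\sigma_1\cdots\sigma_{n-1})$ is unitriangular. So $T(1)$ is unitriangular. Put $\Omega:=T^{-1}$. The expression \eqref{eq:defect} vanishes for all $w$ and $w'$, so $(R,\Omega)$ is a Wall pair and $A=X(R,\Omega)$.

Take $\Omega_1$ from Lemma~\ref{lem:model}, and let $m$ be its size. Adding pairs $b_l,b_{l+1}$ on disjoint triples of unused strands extends $(R,\Omega)$ to a Wall pair with matrix $\Omega\oplus\Omega_1(1)$. The unitriangular matrix $\Omega_1(1)$ is good. By \eqref{eq:product}, it therefore suffices to show that $\Omega\oplus\Omega_1(1)$ is good. We compare it with $\Omega(1)\oplus\Omega_1$, which is good because both of its blocks are.

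Identify the linking forms of $\Omega$ and $\Omega_1$, and let $\pi:\Lambda^{n-1}\to\mathcal A$ and $\pi_1:\Lambda^m\to\mathcal A$ be the projections. Since $s$ is invertible on $\mathcal A$, there are matrices $G\equiv0$ and $G_1\equiv0$ with
\[
\pi(x_1G)=\pi_1(x_1),\qquad \pi_1(xG_1)=\pi(x)
\]
for all $x\in\Lambda^{n-1}$ and $x_1\in\Lambda^m$. Define an automorphism $P\equiv I$ of $\Lambda^{n-1}\oplus\Lambda^m$ by
\[
(x,x_1)P:=\bigl(x+(x_1-xG_1)G,\ x_1-xG_1\bigr).
\]
The map $\pi$ sends the first component to $\pi_1(x_1)$. Therefore
\[
P\bigl(\Omega\oplus\Omega_1(1)\bigr)P^*-\bigl(\Omega(1)\oplus\Omega_1\bigr)
\]
is integral. It vanishes at $t=1$, so its entries lie in $s\Lambda$. By Corollary~\ref{cor:cong}, the first term is good. Since $P\equiv I$, it follows from \eqref{eq:basic} that $\Omega\oplus\Omega_1(1)$ is good. Hence $A\in\Bu_\infty$.
\end{proof}

Lee's \emph{separation hypothesis} $(\mathrm{SH}_n)$ states that $1\oplus A\in\Bu_n$ implies $A\in\Bu_{n-1}$. He showed that it follows from faithfulness when $n=4$, and that its validity for all $n\ge4$ would answer Salter's question negatively for all these $n$ \cite[Section 2]{Lee4}.

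\begin{corollary}
The hypothesis $(\mathrm{SH}_n)$ fails for some $n\ge4$.
\end{corollary}

\begin{proof}
Take $A\in\Gamma_3\setminus\Bu_3$, and take $k$ with $A\oplus I_k\in\Bu_{3+k}$. As in \eqref{eq:pass}, the map
\[
(x,w)\mapsto\bigl(w+s\varepsilon(x)(1,t,t^2),\ t^3x\bigr),\qquad x\in\Lambda^k,\quad w\in\Lambda^3,
\]
is the Burau matrix of a braid. It conjugates $A\oplus I_k$ to $I_k\oplus A$, since $A$ fixes $(1,t,t^2)$. So $(\mathrm{SH}_4),\dots,(\mathrm{SH}_{3+k})$ together would give $A\in\Bu_3$.
\end{proof}

By Theorem~\ref{thm:B}, each finitely generated subgroup of $\Gamma_n$ lies in a single group $\Bu_N$. By Theorem~\ref{thm:A}, this observation does not apply to $\Gamma_3$ itself. We leave the following open.

\begin{question}
Is $\Gamma_3\subset\Bu_N$ for some $N$? Is $\Gamma_n=\Bu_n$ for all sufficiently large $n$?
\end{question}

\end{document}
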